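\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mcg}{\mathrm{Mod}_g}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\qt}{\mathcal{Q}\mathcal{T}_g}
\newcommand{\qut}{\mathcal{Q}^1\mathcal{T}_g}
\newcommand{\qum}{\mathcal{Q}^1\mathcal{M}_g}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\SL}{\mathrm{SL}(2,\mathbf{R})}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A short proof of effective lattice point counting in Teichmüller space}
\author{Claude}
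\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arana-Herrera's theorem that mapping class group orbits in Teichmüller metric balls can be counted with a power saving error term. The proof rests on an exact formula for the volume element in polar coordinates and on a higher integrability property of the Hubbard--Masur function. These allow exponential mixing to be applied without cutting away the multiple zero locus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The principle that mixing of a geodesic flow governs the growth of orbits goes back to Margulis \cite{Mar04}, who treated compact negatively curved manifolds. Eskin and McMullen \cite{EM93} developed it for lattices in Lie groups. Athreya, Bufetov, Eskin, and Mirzakhani \cite{ABEM12} brought it to Teichmüller space and found the asymptotic size of a mapping class group orbit in a large ball. Arana-Herrera \cite{AH23} then obtained a power saving error term. In the last two works much of the effort goes into geodesics that approach the multiple zero locus, where the hyperbolicity of the flow degenerates. Here we prove Arana-Herrera's theorem by an argument in which such geodesics need no separate treatment.

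\subsection*{Statement of the main theorem.}
Let $g\ge2$, $n:=3g-3$, and $h:=2n$. Write $\T$ for the Teichmüller space of closed surfaces of genus $g$, $d_{\mathcal T}$ for its Teichmüller metric, and $\mcg$ for the mapping class group. Set
\[
F_R(X,Y):=\#\{\gamma\in\mcg \mid d_{\mathcal T}(X,\gamma Y)<R\}.
\]
The number of points of $\mcg\cdot Y$ in the ball $B_R(X)$ is $F_R(X,Y)$ divided by the order of the stabilizer of $Y$. The following is \cite[Theorem 1.1]{AH23}, in the precise form given there as Theorem 4.1.

\begin{theorem}\label{theo:count}
There are constants $C,\kappa>0$, depending only on $g$, such that for every compact set $\K\subseteq\T$, all $X,Y\in\K$, and all $R>0$,
\[
F_R(X,Y)=C\,e^{hR}+O_\K\big(e^{(h-\kappa)R}\big).
\]
\end{theorem}

In the normalizations of \S2, $C=\Lambda_g^2/V_g$, where $\Lambda_g$ is the Hubbard--Masur constant and $V_g$ is the Masur--Veech volume. We do not treat the sector and bisector counts that are also obtained in \cite{AH23}.

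\subsection*{Main ideas of the proof.}
As in \cite{ABEM12,AH23}, we first count on average. Let $\m$ be the projection to $\T$ of the Masur--Veech measure $\mu$. The next statement is an unfolded form of \cite[Theorem 1.2]{AH23}.

\begin{theorem}\label{theo:mean}
There is $\kappa_0=\kappa_0(g)>0$ such that for every compact set $\K\subseteq\T$, all bounded measurable functions $\psi_1,\psi_2$ supported in $\K$, and all $R>0$,
\[
\iint \psi_1(X)\,\psi_2(Y)\,F_R(X,Y)\,d\m(X)\,d\m(Y)
=\frac{\Lambda_g^2}{V_g}\,e^{hR}\int\psi_1\,d\m\int\psi_2\,d\m
+O_\K\big(\|\psi_1\|_\infty\|\psi_2\|_\infty\,e^{(h-\kappa_0)R}\big).
\]
\end{theorem}

To prove it we parametrize pairs $(X,Y)$ by the initial direction $q$ and the length $t$ of the geodesic from $X$ to $Y$. The earlier proofs estimate the Jacobian of this parametrization by isolating one term in a multilinear expansion \cite[Proposition 2.5]{ABEM12}, \cite[\S6]{AH23}. Their bounds for the other terms deteriorate near the multiple zero locus. We compute the Jacobian exactly. It equals
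\[
4h\,e^{ht}\,\lambda(q)\,\lambda(a_tq)\,D(q,t),\qquad 0<D(q,t)<1,
\]
where $a_t$ is the Teichmüller geodesic flow, $\lambda$ is the Hubbard--Masur function, and $D$ is an explicit product over the singular values of the Kontsevich--Zorich cocycle. Two estimates finish the proof:
\begin{itemize}
\item Over compact subsets of $\T$, the function $\lambda$ lies in $L^p$ for some $p>2$. It can therefore be used in the mixing theorem without truncation.
\item The integral of $1-D(\cdot,t)$ decays exponentially. This follows from the same mixing theorem.
\end{itemize}
The exact formula and the integrability of $\lambda$ appear to be new. The proof in \cite{AH23} uses the count of thin geodesics in \cite{EMR19}, the modified Hodge metric of \cite{ABEM12}, the quantitative recurrence of \cite{Ath06}, the norm comparison of \cite{KW22}, Delaunay triangulations, and train tracks. We use none of these. Beyond classical Teichmüller theory and the finiteness of $V_g$, we quote two results, both also used in \cite{AH23}: exponential mixing (Theorem \ref{theo:mix}) and the constancy of the Hubbard--Masur volume (Theorem \ref{theo:DM}).

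\subsection*{Organization of the paper.}
Background is collected in \S2. In \S3 we state the formula and the two estimates and deduce Theorem \ref{theo:mean}. Theorem \ref{theo:count} follows in \S4. The three statements of \S3 are proved in \S5, \S6, and \S7.

\section{Preliminaries}

\subsection*{Outline of this section.}
We fix normalizations, recall the derivative of the projection to Teichmüller space, and state the two theorems we quote. We write $A\preceq_* B$ if $A\le cB$ for a constant $c$ depending only on $g$ and $*$, and $A\asymp_*B$ if the reverse bound holds too.

\subsection*{Quadratic differentials.}
Let $Q(X)\cong\C^n$ be the space of holomorphic quadratic differentials on $X\in\T$, with norm $\|q\|:=\int_X|q|$ and unit sphere $S(X)$. Let $\pi\colon\qt\to\T$ be the bundle of non-zero differentials, $\qut$ its unit sphere bundle, and $\qum:=\qut/\mcg$. The group $\SL$ acts on $\qut$ through flat charts and commutes with $\mcg$. The subgroup $\SO$ acts by multiplying $q$ by unit complex numbers. Let $a_t:=\mathrm{diag}(e^t,e^{-t})$. By Teichmüller's theorem, the map
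\[
E\colon\qut\times\R_{>0}\to\{(X,Y)\in\T\times\T\mid X\ne Y\},\qquad E(q,t):=(\pi(q),\pi(a_tq)),
\]
is a bijection, and $d_{\mathcal T}(\pi(q),\pi(a_tq))=t$.

Differentials with simple zeros form the principal stratum. Its complement in $\qt$, the multiple zero locus, is a finite union of strata. Each of these is a complex submanifold of dimension less than $h$ on which $\SL$ acts smoothly \cite{Vee90}. Functions defined on the principal stratum are thus defined almost everywhere.

\subsection*{Measures.}
The real vector spaces $T_X\T$ and $Q(X)$ are dual under the pairing $\langle\theta,\phi\rangle:=\Re\int_X\theta\phi$, where $\theta$ is a Beltrami differential. Let $dq$ be the Lebesgue measure on $Q(X)$ that gives the unit ball mass one. The dual Lebesgue measures on the spaces $T_X\T$ define a $\mcg$-invariant measure $\m$ on $\T$ with positive continuous density. For $U\subseteq S(X)$, let $s_X(U)$ be the $dq$-measure of the cone $\{rq\mid q\in U,\ 0<r\le1\}$. The Masur--Veech measure on $\qut$ is $d\mu:=ds_X\,d\m(X)$. It induces a measure $\widehat\mu$ on $\qum$, which we normalize by
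\begin{equation}\label{eq:fold}
\int_{\qum}\sum_{\gamma\in\mcg}f(\gamma q)\,d\widehat\mu(q)=\int_{\qut}f\,d\mu .
\end{equation}
The volume $V_g:=\widehat\mu(\qum)$ is finite \cite{Mas82,Vee82}. Set $\PP:=\widehat\mu/V_g$. For finite $p$, the norm $\|\cdot\|_p$ is that of $L^p(\PP)$.

\subsection*{Period coordinates and the Hodge norm.}
Let $q\in Q(X)$ have simple zeros. Let $\widetilde X\to X$ be the double cover on which $q$ becomes the square of a holomorphic $1$-form $\omega$, and let $H\subseteq H^1(\widetilde X;\R)$ be the part that is odd under the deck involution. Then $\dim H=h$. The form $x\cup y:=\frac12\int_{\widetilde X}x\wedge y$ is symplectic on $H$ and defines a Lebesgue measure $\vol$, which is self-dual with respect to $\cup$. The class $[\omega]\in H\oplus iH$ is a local coordinate on the principal stratum \cite{Vee90}. In this coordinate $\SL$ acts linearly on the pair
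\[
(\alpha,\beta):=(\Re[\omega],\Im[\omega]),\qquad\text{and}\qquad \|q\|=\alpha\cup\beta .
\]

The Hodge star $J_q\colon H\to H$ is characterized by the property that $x+iJ_qx$ is the class of a holomorphic form. It preserves $\cup$, and it satisfies $J_q^2=-1$ and $J_q\alpha=\beta$. The Hodge inner product is $\langle x,y\rangle_q:=x\cup J_qy$. Its norm is denoted by $\|\cdot\|_q$, and its Euclidean volume is $\vol$.

For $\phi\in Q(X)$ set $\rho_q\phi:=\Re[\phi/2\omega]$. Define the transpose $\rho_q^*\colon H\to T_X\T$ by $\langle\rho_q^*y,\phi\rangle=y\cup\rho_q\phi$. The next lemma is due to Douady and Hubbard \cite{DH75} and to Kahn and Wright \cite[Corollary 1.2]{KW22}. We recall the argument in order to fix constants.

\begin{lemma}\label{lem:dpi}
The map $\rho_q\colon Q(X)\to H$ is an isomorphism, and $\|\rho_q\phi\|_q^2=\int_X|\phi|^2/4|q|$. In period coordinates, the vector $\phi$ tangent to the fiber $Q(X)$ at $q$ is $\rho_q\phi+iJ_q\rho_q\phi$, and
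\begin{equation}\label{eq:dpi}
d\pi_q(x+iy)=\rho_q^*(y-J_qx)\qquad(x,y\in H).
\end{equation}
\end{lemma}

\begin{proof}
At a branch point, $\omega$ vanishes to order two and the pullback of $\phi$ vanishes to order at least two. So $\phi/2\omega$ is an odd holomorphic form. This gives the formula for the norm. Hence $\rho_q$ is injective, and it is onto by dimension. The class $[\phi/2\omega]$ is the derivative at $s=0$ of the periods of $\sqrt{q+s\phi}$.

Now represent $x+iy$ by a smooth closed odd form $\eta$ that vanishes near the zeros of $\omega$. For small $s$, the form $\omega+s\eta$ defines a flat structure with periods $[\omega]+s(x+iy)$ and Beltrami coefficient $s\,\eta^{0,1}/\omega+O(s^2)$. With $\xi:=\rho_q\phi$,
\[
\int_X\frac{\eta^{0,1}}{\omega}\,\phi=\frac1{4i}\int_{\widetilde X}\eta\wedge\frac\phi\omega=-i\,(x+iy)\cup(\xi+iJ_q\xi).
\]
The real part is $x\cup J_q\xi+y\cup\xi=(y-J_qx)\cup\xi$.
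\end{proof}

\subsection*{The Hubbard--Masur function.}
Let $\lambda(q)$ be the Jacobian of $\rho_q$ with respect to $dq$ and $\vol$. By duality it is also the Jacobian of $\rho_q^*$ with respect to $\vol$ and $\m$. Up to normalization, this is the Hubbard--Masur function of \cite[\S2.3]{ABEM12}. It is $\mcg$-invariant. The norm formula in Lemma \ref{lem:dpi} gives $\lambda(cq)=|c|^{-n}\lambda(q)$ for $c\in\C^*$, so $\lambda$ is also $\SO$-invariant.

Use $x$ and $y':=y-J_qx$ as coordinates on $H\oplus iH$. By Lemma \ref{lem:dpi}, the fiber direction is $\{y'=0\}$, where $dx=\lambda\,dq$, while $d\m=\lambda\,dy'$. This recovers the known identity \cite{Mas95,BKN17}
\begin{equation}\label{eq:liouville}
dq\,d\m=\vol\times\vol\qquad\text{in period coordinates}.
\end{equation}
In particular $\mu$ and $\PP$ are $\SL$-invariant.

By Lemma \ref{lem:dpi}, $\lambda\,dq$ is the volume element of the Hermitian metric $\int_X|\phi|^2/4|q|$ on $Q(X)$. Dumas identified it with the Thurston measure on measured foliations \cite[Theorem 5.8]{Dum15}, and Mirzakhani deduced the following.

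\begin{theorem}[{\cite[Theorem 5.10]{Dum15}}]\label{theo:DM}
The volume $\Lambda_g:=\int_{\{q\in Q(X)\,:\,\|q\|\le1\}}\lambda(q)\,dq$ does not depend on $X\in\T$.
\end{theorem}

In polar coordinates $dq=h\,r^{h-1}\,dr\,ds_X$, so by homogeneity
\begin{equation}\label{eq:mass}
\int_{S(X)}\lambda\,ds_X=\Lambda_g/2 .
\end{equation}

\subsection*{The Kontsevich--Zorich cocycle.}
Let $q\in\qut$ have simple zeros. The affine maps between the flat surfaces in its $\SL$-orbit identify their spaces $H$. The plane $H_0:=\mathrm{span}(\alpha,\beta)$ and its symplectic complement $W$ are constant along the orbit, and both are preserved by all the Hodge stars. For $b\in\SL$ and $t\ge0$ set
\[
N(b,q):=\max_{0\ne x\in W}\frac{\|x\|_q}{\|x\|_{bq}},\qquad w_t(q):=e^{-t}N(a_t,q).
\]
These functions are $\mcg$-invariant. Rotations do not change the Hodge norm, so for $k\in\SO$,
\begin{equation}\label{eq:cocycle}
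N(b'b,q)\le N(b',bq)\,N(b,q),\qquad N(kb,q)=N(b,q),\qquad N(bk,q)=N(b,kq).
\end{equation}

\subsection*{Exponential mixing.}
Avila and Resende \cite[Theorem 1.1]{AR12}, extending \cite{AGY06}, proved exponential mixing of $a_t$ on $(\qum,\PP)$. Equivalently, the $\SL$ action has a spectral gap; see \cite[Appendix B]{AGY06} and \cite{Rat87}. We need only the case of rotation invariant functions.

\begin{theorem}[\cite{AR12}]\label{theo:mix}
There are $C_1,\kappa_1>0$, depending only on $g$, such that for all $\SO$-invariant $f_1,f_2\in L^2(\PP)$ and all $t\ge0$,
\[
\left|\int f_1\cdot(f_2\circ a_t)\,d\PP-\int f_1\,d\PP\int f_2\,d\PP\right|\le C_1e^{-\kappa_1t}\|f_1\|_2\|f_2\|_2 .
\]
\end{theorem}

\section{Counting on average}

\subsection*{Outline of this section.}
We state the three results proved in \S\S5--7 and deduce Theorem \ref{theo:mean} from them.

\subsection*{The three ingredients.}
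From now on $\delta:=1/(4g-4)$ and $p:=2+\delta$.

\begin{proposition}\label{prop:Lp}
For every compact set $\K\subseteq\T$, the integral $\int_{\pi^{-1}(\K)}\lambda^p\,d\mu$ is finite.
\end{proposition}

For $q\in\qut$ with simple zeros and $t>0$, let $\sigma_1\ge\dots\ge\sigma_{h-2}$ be the singular values of the identity map $(W,\|\cdot\|_{a_tq})\to(W,\|\cdot\|_q)$. Thus $e^{-t}\sigma_1=w_t(q)$. Define
\[
D(q,t):=(1-e^{-4t})\prod_{j=1}^{h-2}\big(1-e^{-2t}\sigma_j^2\big).
\]

\begin{theorem}\label{theo:polar}
For $t>0$ we have $w_t<1$, and hence $0<D<1$. For every measurable $f\ge0$ on $\T\times\T$,
\[
\iint f\,d\m\,d\m=4h\int_0^\infty e^{ht}\int_{\qut}f(\pi(q),\pi(a_tq))\,\lambda(q)\,\lambda(a_tq)\,D(q,t)\,d\mu(q)\,dt .
\]
\end{theorem}

\begin{proposition}\label{prop:decay}
There is $\kappa_2=\kappa_2(g)>0$ such that $\int w_t\,d\PP\le2e^{-\kappa_2t}$ for all $t\ge0$.
\end{proposition}

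\begin{proof}[Proof of Theorem \ref{theo:mean}]
By linearity we may assume $0\le\psi_i\le1$. Set $\Psi_i:=\sum_{\gamma\in\mcg}\psi_i\circ\gamma$ and $f_i:=\lambda\cdot(\Psi_i\circ\pi)$. Each $f_i$ is an $\SO$-invariant function on $\qum$. Since $\mcg$ acts properly discontinuously, $\Psi_i\preceq_\K1$. So Proposition \ref{prop:Lp}, \eqref{eq:fold}, and \eqref{eq:mass} give
\begin{equation}\label{eq:fi}
\|f_i\|_2\le\|f_i\|_p\preceq_\K1,\qquad\int f_i\,d\PP=\frac{\Lambda_g}{2V_g}\int\psi_i\,d\m .
\end{equation}
By the invariance of $\m$, Theorem \ref{theo:polar}, and \eqref{eq:fold}, the integral we want is
\begin{equation}\label{eq:unfold}
\iint_{d_{\mathcal T}(X,Y)<R}\psi_1(X)\,\Psi_2(Y)\,d\m(X)\,d\m(Y)=4hV_g\int_0^Re^{ht}\int f_1\cdot(f_2\circ a_t)\cdot D(\cdot,t)\,d\PP\,dt .
\end{equation}
All factors of $D$ lie in $(0,1)$, so $1-D(\cdot,t)\le e^{-4t}+h\,w_t$. Define $r$ by $1/r+2/p=1$. Hölder's inequality, the bound $(1-D)^r\le1-D$, and Proposition \ref{prop:decay} give
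\[
\int f_1\cdot(f_2\circ a_t)\cdot(1-D(\cdot,t))\,d\PP\le\|f_1\|_p\|f_2\|_p\big(e^{-4t}+2h\,e^{-\kappa_2t}\big)^{1/r}.
\]
Let $\kappa_0:=\min\{1,\kappa_1,\kappa_2/r,4/r\}$. By the last bound, Theorem \ref{theo:mix}, and \eqref{eq:fi}, the inner integral on the right of \eqref{eq:unfold} equals
\[
\frac{\Lambda_g^2}{4V_g^2}\int\psi_1\,d\m\int\psi_2\,d\m+O_\K(e^{-\kappa_0t}).
\]
Integrating in $t$ proves the theorem.
\end{proof}

\section{Counting lattice points}

\subsection*{Outline of this section.}
We remove the average from Theorem \ref{theo:mean} by the usual argument with small balls \cite{EM93,ABEM12,AH23}.

\begin{proof}[Proof of Theorem \ref{theo:count}]
By proper discontinuity we may assume $R>2$. Let $X,Y\in\K$ and $0<\epsilon\le1$. Let $\psi_1$ and $\psi_2$ be the indicator functions of $B_\epsilon(X)$ and $B_\epsilon(Y)$, divided by their $\m$-measures. They are supported in the closed $1$-neighborhood of $\K$, which is compact. The metric $d_{\mathcal T}$ is locally bi-Lipschitz to a Euclidean metric and $\m$ has positive continuous density, so $\|\psi_i\|_\infty\preceq_\K\epsilon^{-h}$. For $X'\in B_\epsilon(X)$ and $Y'\in B_\epsilon(Y)$, the triangle inequality gives
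\[
F_{R-2\epsilon}(X',Y')\le F_R(X,Y)\le F_{R+2\epsilon}(X',Y').
\]
Integrate against $\psi_1(X')\psi_2(Y')$ and apply Theorem \ref{theo:mean} to both ends. This yields
\[
\left|F_R(X,Y)-\frac{\Lambda_g^2}{V_g}\,e^{hR}\right|\preceq_\K\epsilon\,e^{hR}+\epsilon^{-2h}e^{(h-\kappa_0)R}.
\]
Take $\kappa:=\kappa_0/(2h+1)$ and $\epsilon:=e^{-\kappa R}$.
\end{proof}

\section{Integrability of the Hubbard--Masur function}

\subsection*{Outline of this section.}
We prove Proposition \ref{prop:Lp} by writing $\lambda$ as an integral over $X^n$ and exchanging the order of integration. Give each $X\in\T$ its hyperbolic metric. We write $|\phi(z)|$ for the pointwise norm of a quadratic differential, and $dz$ and $d\z$ for the area elements of $X$ and $X^n$.

\begin{lemma}\label{lem:small}
The integral $\int_X|q(z)|^{-\delta}\,dz$ is bounded as $(X,q)$ ranges over a compact subset of $\qt$.
\end{lemma}

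\begin{proof}
It suffices to find a bound near a given $(X_0,q_0)$. Cover $X_0$ by finitely many coordinate discs $\{|\zeta|<1\}$, with coordinates defined near the closed discs, such that $q_0$ has no zeros on their boundaries. These charts extend continuously to nearby surfaces. In each disc a nearby $q$ has the form $v(\zeta)\prod_{i=1}^m(\zeta-\zeta_i)\,d\zeta^2$, where $m\le4g-4$ and $v$ is holomorphic without zeros. On the boundary $|v|$ is bounded below uniformly in $q$, and by the minimum principle the same bound holds inside. If $m=0$ we are done. Otherwise $\prod_i|\zeta-\zeta_i|^{-\delta}\le\sum_i|\zeta-\zeta_i|^{-m\delta}$, whose integral over the disc is bounded because $m\delta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lp}]
Let $A_X:=\{q\in Q(X)\mid 1/2\le\|q\|\le1\}$. Since $\lambda$ is homogeneous and $d\mu=ds_X\,d\m$, it suffices to bound $\int_{A_X}\lambda^p\,dq$ uniformly for $X\in\K$.

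Choose a basis $\phi_1,\dots,\phi_n$ of $Q(X)$ that depends continuously on $X$. Over $\K$, the Lebesgue measure of this basis is comparable to $dq$. For $\z=(z_1,\dots,z_n)\in X^n$ set
\[
M(\z):=\big|\det(\phi_i(z_j))\big|^2,\qquad P_q(\z):=\prod_{j=1}^n|q(z_j)|,
\]
where the values at $z_j$ are taken in a unit frame. Lemma \ref{lem:dpi} expresses $\lambda$ as a Gram determinant. Expanding it (Andréief's identity) gives
\[
\lambda(q)\asymp_\K\det\left(\int_X\frac{\phi_i\overline{\phi_j}}{|q|}\right)=\frac1{n!}\int_{X^n}P_q^{-1}M\,d\z .
\]
Note that $p=(2-\delta^2)+\delta(p-1)$. Hölder's inequality for the measure $M\,d\z$ therefore gives, for $q\in A_X$,
\[
\lambda(q)^p\preceq_\K\left(\int_{X^n}P_q^{-2+\delta^2}M\,d\z\right)\left(\int_{X^n}P_q^{-\delta}M\,d\z\right)^{p-1}\preceq_\K\int_{X^n}P_q^{-2+\delta^2}M\,d\z .
\]
The last step uses Lemma \ref{lem:small} and the boundedness of $M$.

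Now fix $\z$ with $M(\z)\ne0$ and integrate in $q$. The linear map $q\mapsto(q(z_1),\dots,q(z_n))\in\C^n$ has real Jacobian comparable to $M(\z)$. It sends $A_X$ into a polydisc of some radius $c=c(\K)$. Hence
\[
\int_{A_X}P_q(\z)^{-2+\delta^2}M(\z)\,dq\preceq_\K\left(2\pi\int_0^c s^{-2+\delta^2}\,s\,ds\right)^n<\infty .
\]
This bound is independent of $\z$, and the area of $X$ depends only on $g$. Integrating in $\z$ completes the proof.
\end{proof}

\section{An exact formula in polar coordinates}

\subsection*{Outline of this section.}
We prove Theorem \ref{theo:polar}. Its first assertion is the following inequality of Forni \cite[\S2]{For02}. We need no quantitative form of it, so the Dirichlet principle is enough.

\begin{lemma}\label{lem:forni}
If $q\in\qut$ has simple zeros and $t>0$, then $w_t(q)<1$.
\end{lemma}

\begin{proof}
Let $0\ne x\in W$. Let $\xi=A\,du+B\,dv$ be its harmonic representative on the double cover of $a_tq$, written in flat coordinates $u+iv$. The affine map from the double cover of $q$ is quasiconformal and preserves area. It pulls $\xi$ back to a closed $L^2$ form in the class $x$, whose coefficients in the flat coordinates of $q$ are $e^tA$ and $e^{-t}B$. Harmonic forms minimize the $L^2$ norm in their class, so
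\[
\|x\|_q^2\le\frac12\int\big(e^{2t}A^2+e^{-2t}B^2\big)\,du\,dv\le\frac{e^{2t}}2\int\big(A^2+B^2\big)\,du\,dv=e^{2t}\|x\|_{a_tq}^2 .
\]
Equality would force $B\equiv0$. The holomorphic form with real part $\xi$ would then be $A\,(du+i\,dv)$. So $A$ would be a real-valued meromorphic function, hence constant, and $x$ would lie in $H_0$. This is impossible because $H_0\cap W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:polar}]
The map $E$ is a bijection onto the complement of the diagonal, and it is smooth over each stratum. Over a non-principal stratum its domain has dimension less than $2h$, so its image is null. It thus suffices to show that the Jacobian of $E$, with respect to $d\mu\,dt$ and $d\m\,d\m$, equals $4h\,e^{ht}\lambda(q)\lambda(a_tq)D(q,t)$ whenever $q$ has simple zeros.

Write $J_0:=J_q$ and $J_t:=J_{a_tq}$. The periods of $a_tq$ are $e^t\alpha+ie^{-t}\beta$, so
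\[
J_t\alpha=e^{-2t}\beta,\qquad J_t\beta=-e^{2t}\alpha .
\]
The derivative of $a_t$ sends $x+iy$ to $e^tx+ie^{-t}y$, and the velocity of the flow at $a_tq$ is $e^t\alpha-ie^{-t}\beta$. By \eqref{eq:dpi}, $dE=(\rho_q^*\oplus\rho_{a_tq}^*)\circ Z$, where $Z$ takes values in $H\oplus H$ and is given by
\[
Z(x+iy)=\big(y-J_0x,\ e^{-t}y-e^tJ_tx\big),\qquad Z(\partial_t)=(0,-2e^{-t}\beta).
\]
The map $\rho_q^*\oplus\rho_{a_tq}^*$ has Jacobian $\lambda(q)\lambda(a_tq)$. It remains to compute the Jacobian of $Z$.

The locus $\qut$ is defined by $\alpha\cup\beta=1$. Hence the domain of $Z$ is
\[
\mathrm{span}(\alpha-i\beta,\ \partial_t,\ \beta,\ i\alpha)\ \oplus\ (W\oplus iW).
\]
The map $Z$ sends the first summand to $H_0\oplus H_0$ and the second to $W\oplus W$. By \eqref{eq:liouville}, the cone measure $\mu$ is $1/2h$ times the contraction of $\vol\times\vol$ with the radial vector $\alpha+i\beta$. The vectors $\alpha+i\beta$, $\alpha-i\beta$, $\beta$, $i\alpha$ span a parallelepiped of volume $2$ in $H_0\oplus iH_0$. So $d\mu\,dt$ gives volume $1/h$ to the four vectors listed in the first summand, together with a basis of $W\oplus iW$ of unit volume.

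On the first summand,
\begin{align*}
Z(\alpha-i\beta)&=(-2\beta,-2e^{-t}\beta), & Z(\beta)&=(\alpha,e^{3t}\alpha),\\
Z(\partial_t)&=(0,-2e^{-t}\beta), & Z(i\alpha)&=(\alpha,e^{-t}\alpha).
\end{align*}
These four vectors span volume $4e^{-t}(e^{3t}-e^{-t})=4e^{2t}(1-e^{-4t})$.

On the second summand, one row operation and the identity $|\det J_t|_W|=1$ give
\[
\left|\det\begin{pmatrix}-J_0&1\\-e^tJ_t&e^{-t}\end{pmatrix}\right|=\big|\det(e^tJ_t-e^{-t}J_0)\big|=e^{(h-2)t}\,\big|\det(1-e^{-2t}J_t^{-1}J_0)\big|,
\]
where all operators are restricted to $W$. Since $\langle x,J_t^{-1}J_0y\rangle_{a_tq}=x\cup J_0y=\langle x,y\rangle_q$, the eigenvalues of $J_t^{-1}J_0$ on $W$ are the $\sigma_j^2$. By Lemma \ref{lem:forni}, every $1-e^{-2t}\sigma_j^2$ is positive. The Jacobian of $Z$ is therefore
\[
h\cdot4e^{2t}(1-e^{-4t})\cdot e^{(h-2)t}\prod_{j=1}^{h-2}\big(1-e^{-2t}\sigma_j^2\big)=4h\,e^{ht}D(q,t).\qedhere
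\]
\end{proof}

\section{Decay of the normalized cocycle}

\subsection*{Outline of this section.}
We prove Proposition \ref{prop:decay}. Poincaré recurrence gives decay without a rate, and Theorem \ref{theo:mix} makes the decay exponential. We compare the flow with a random walk on $\SL$, a familiar device in this subject; see \cite{Ath06,AAE21} for related large deviation estimates.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $u(t):=\int w_t\,d\PP$. By \eqref{eq:cocycle} and Lemma \ref{lem:forni}, $w_t$ is non-increasing in $t$, and $w_j(q)\le\prod_{i=0}^{j-1}w_1(a_iq)$ for integers $j\ge1$. Every $q$ with simple zeros lies in a set $\{w_1\le1-1/m\}$ with $m$ an integer. Almost every point of such a set returns to it infinitely often under $a_1$. So $w_t\to0$ almost everywhere, and $\|w_t\|_2\to0$ by dominated convergence. Fix $T=T(g)>0$ such that
\begin{equation}\label{eq:T}
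\|w_T\|_2+C_1e^{-\kappa_1T}\le1/8 .
\end{equation}

Let $dk$ be the Haar probability measure of $\SO$. On $\SO$-invariant functions in $L^2(\PP)$, consider the operators
\[
Af(q):=\int f(a_Tkq)\,dk,\qquad Lf(q):=\int w_T(kq)\,f(a_Tkq)\,dk .
\]
Both preserve positivity and have norm at most one, and $Lf\le Af$ when $f\ge0$. Theorem \ref{theo:mix} says that $\|Af-\int f\,d\PP\|_2\le C_1e^{-\kappa_1T}\|f\|_2$. Also $\|L1\|_2\le\|w_T\|_2$. So for $f\ge0$, \eqref{eq:T} gives
\begin{equation}\label{eq:L}
\|L^2f\|_2\le\|LAf\|_2\le\|L1\|_2\int f\,d\PP+C_1e^{-\kappa_1T}\|f\|_2\le\tfrac18\|f\|_2 .
\end{equation}

Now let $k_1,\dots,k_j$ be independent uniformly distributed rotations, and let $b:=a_Tk_j\cdots a_Tk_1$. We bound $\EE\int N(b,q)\,d\PP(q)$ from both sides. Applying \eqref{eq:cocycle} to the $j$ factors and integrating over $k_j,\dots,k_1$ in turn gives
\[
\EE\,N(b,q)\le e^{jT}\,L^j1(q).
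\]
For the lower bound, write $b=ka_tk'$ with $k,k'\in\SO$ and $e^t=\|b\|\le e^{jT}$, where $\|b\|$ is the operator norm. By \eqref{eq:cocycle}, the invariance of $\PP$, and the monotonicity of $u$,
\[
\int N(b,q)\,d\PP(q)=e^tu(t)\ge\|b\|\,u(jT).
\]
For every $v\in\R^2$, looking at the first coordinate shows that $\int|a_Tkv|\,dk\ge\frac2\pi e^T|v|$. Iterating this gives $\EE\|b\|\ge(e^T/2)^j$. Together the two bounds show that
\[
u(jT)\le2^j\int L^j1\,d\PP .
\]
By \eqref{eq:L} we conclude that $u(2jT)\le4^j\,8^{-j}=2^{-j}$ for all $j\ge0$. Since $u$ is non-increasing, the proposition holds with $\kappa_2:=(\log2)/2T$.
\end{proof}

\end{document}
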